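\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb,hyperref}

\title{A Short Proof of Schweig's Theorem on\\ Toric Ideals of Lattice Path Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ssection}[1]{%
  \section[#1]{\centering\normalfont\scshape #1}}
\newcommand{\ssubsection}[1]{%
  \subsection[#1]{\raggedright\normalfont\itshape #1}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof, with no case analysis, of Schweig's theorem that the symmetric exchange binomials of a lattice path polymatroid generate its toric ideal and form a Gr\"obner basis.  We then show that the same argument applies to lattice path matroids, and in fact to all positroids.
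\end{abstract}

\ssection{Introduction}

The toric ideal of a matroid consists of the polynomial relations among the monomials $\prod_{i \in B} x_i$, where $B$ ranges over the bases.  Each symmetric exchange between two bases gives a quadratic relation, and White \cite{white} conjectured that these generate the ideal.  Herzog and Hibi \cite{hh} extended the question to discrete polymatroids.  The conjecture was recently disproved by Larson \cite{larson}, and the toric ideal of the Fano matroid has no quadratic Gr\"obner basis \cite{bcllm, dfmr}.

The lattice path matroids of Bonin, de Mier and Noy \cite{bdn}, and the related lattice path polymatroids \cite{hvector}, are better behaved.  Schweig \cite{schweig} proved that their symmetric exchange binomials generate the toric ideal and even form a Gr\"obner basis.  His proof moves a family of paths toward a normal form, called \emph{thin}.  It has two cases, one for paths that are too far apart and one for paths that cross, each with its own exchange and its own layer of the monomial order.  An induction with two further cases shows that the normal form is unique, and exchange graphs and Buchberger's algorithm finish the argument.

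Parts of the theorem have other proofs.  Generation follows from work of Laso\'n and Micha{\l}ek \cite{lm} for the matroids, and was reproved by Lu \cite{lu} for the polymatroids.  A quadratic Gr\"obner basis comes from Sturmfels' sorting relations \cite[Chapter 14]{sturmfels}, as in \cite{blum, lp, lu}; the underlying triangulation goes back to Knudsen (see \cite{hpps}).  However, a sorting relation such as $Y_{x_0^4}Y_{x_1^4} - Y_{x_0^2x_1^2}^2$ need not be a symmetric exchange binomial, so these results stop short of the full statement.

In Theorem \ref{main} we prove the full statement, using no outside result beyond the division algorithm.  We keep Schweig's normal form, which is also that of Sturmfels, and as in \cite{schweig, lu} we make an exchange at the first place where it fails.  The simplification comes from the observation that both kinds of failure are the same event: the gap between two paths sets a new record.  We build a monomial order from sums of squares that detect this event, so that one exchange and one termwise inequality suffice, and ties may be broken arbitrarily.  Uniqueness of the normal form is then a closed formula.  Sums of squares are familiar weights for triangulations of this kind, and Ohsugi \cite{ohsugi} recently used a related quadratic function of partial sums for cut ideals of cycles.

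Since the boundary paths enter the proof in only one lemma, we also obtain Schweig's theorem for lattice path matroids (Theorem \ref{matroids}) and an extension to all positroids (Theorem \ref{positroids}).

\ssection{Preliminaries}

We regard a matroid or discrete polymatroid $\Gamma$ of rank $r > 0$ as given by its \emph{bases}, which are monomials of degree $r$ in $x_0, x_1, \ldots, x_n$ (squarefree ones, for a matroid).  The axioms, found in \cite{hh}, will not be needed.  Let $d_k(m)$ be the exponent of $x_k$ in a monomial $m$, and define the \emph{heights} of $m$ by
\[
h_k(m) = d_0(m) + d_1(m) + \cdots + d_{k-1}(m) \qquad (0 \leq k \leq n+1).
\]
A monomial is determined by its heights, and heights add when monomials are multiplied.  The \emph{gaps} of an ordered pair of bases $m, m'$ are the numbers $g_k = h_k(m) - h_k(m')$.  Thus
\begin{equation}\label{gaps}
g_0 = g_{n+1} = 0 \quad \text{and} \quad g_{k+1} - g_k = d_k(m) - d_k(m').
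\end{equation}

\ssubsection{Lattice paths}

A \emph{lattice path} $\sigma$ runs from $(0,0)$ to $(n,r)$ by unit steps north and east.  Its monomial $m(\sigma)$ has one factor $x_k$ for each north step on the line $x = k$.  Every monomial of degree $r$ comes from exactly one path, and for $1 \leq k \leq n$ the $k^{th}$ east step of $\sigma$ is at height $h_k(m(\sigma))$.  Write $\sigma \succeq \tau$ if no east step of $\sigma$ is lower than the corresponding east step of $\tau$.

Given $\alpha \succeq \omega$, the \emph{lattice path polymatroid} $\Gamma(\alpha, \omega)$ has as its bases the monomials $m(\sigma)$ with $\alpha \succeq \sigma \succeq \omega$.  Equivalently, they are the monomials $m$ satisfying
\begin{equation}\label{bounds}
h_k(m(\omega)) \leq h_k(m) \leq h_k(m(\alpha)) \qquad (0 \leq k \leq n+1).
\end{equation}

\ssubsection{Toric ideals}

Let $K$ be any field.  The \emph{base ring} of $\Gamma$ is the polynomial ring over $K$ with a variable $Y_m$ for each basis $m$.  The \emph{toric ideal} is the kernel of the $K$-algebra map $\phi$ from this ring to $K[x_0, \ldots, x_n]$ with $\phi(Y_m) = m$.

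Suppose $m$ and $m'$ are bases with $d_a(m) > d_a(m')$ and $d_b(m) < d_b(m')$.  If $u = \frac{x_b}{x_a} m$ and $u' = \frac{x_a}{x_b} m'$ are also bases, we say they arise from a \emph{symmetric exchange} in which $m$ \emph{trades} $x_a$ for $x_b$.  The \emph{symmetric exchange binomial} $Y_mY_{m'} - Y_uY_{u'}$ then lies in the toric ideal.

\ssubsection{Gr\"obner bases}

A \emph{monomial order} is a total order on monomials that respects multiplication and has $1$ as its least element.  A finite subset $S$ of an ideal $I$ is a \emph{Gr\"obner basis} if the leading monomial of each nonzero $f \in I$ is divisible by that of some member of $S$.

The division algorithm (see \cite[Chapter 15]{eisenbud}) writes any polynomial $f$ as a combination of members of $S$ plus a remainder, no monomial of which is divisible by a leading monomial from $S$.  If the leading monomial of $f$ has no such divisor, it appears in the remainder.  So if every $f \in I$ has remainder zero, then $S$ generates $I$ and is a Gr\"obner basis.

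\ssection{Lattice path polymatroids}
\label{polymatroids}

Our aim in this section is the main theorem of \cite{schweig}.

\begin{theorem}\label{main}
The symmetric exchange binomials of a lattice path polymatroid $\Gamma = \Gamma(\alpha, \omega)$ generate its toric ideal, and they form a Gr\"obner basis for it under a suitable monomial order.
\end{theorem}

We begin with the order.  For $1 \leq i \leq n$, give the variable $Y_m$ the weight
\[
w_i(Y_m) = \sum_{p=0}^{i-1} \bigl(h_i(m) - h_p(m)\bigr)^2,
\]
and let the weight of a product be the sum of the weights of its factors.  Compare two base ring monomials by $w_1$, then by $w_2$, and so on, the heavier one being the larger.  Break any remaining tie by an arbitrary fixed monomial order.  Since the weights are additive and nonnegative, the result is a monomial order.

\begin{definition}
A pair of bases is \emph{thin} if any two of its gaps differ by at most $1$.  A monomial $Y_{m_1} \cdots Y_{m_t}$ is \emph{thin} if any two of $m_1, \ldots, m_t$ form a thin pair.  An index $i \geq 1$ is a \emph{record} for a pair of bases if $g_i > g_p$ for all $p < i$.
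\end{definition}

\begin{lemma}\label{record}
If $i$ is a record for the bases $m, m'$, then there is a symmetric exchange between them in which $m$ trades $x_{i-1}$ for some $x_j$ with $j \geq i$.
\end{lemma}

\begin{proof}
Since $g_i > g_0 = 0 = g_{n+1}$, there is a least $j \geq i$ with $g_{j+1} < g_j$.  By (\ref{gaps}), $d_{i-1}(m) > d_{i-1}(m')$ and $d_j(m) < d_j(m')$.  Trading $x_{i-1}$ for $x_j$ lowers $h_k(m)$ by $1$ and raises $h_k(m')$ by $1$ for $i \leq k \leq j$, and changes no other height.  As $0 < g_i \leq \cdots \leq g_j$, each new height lies weakly between the two old ones.  Hence both new monomials satisfy (\ref{bounds}).
\end{proof}

\begin{proposition}\label{descent}
If a pair of bases $m, m'$ is not thin, then $Y_mY_{m'}$ is the leading monomial of a symmetric exchange binomial.
\end{proposition}

\begin{proof}
Take the least $i$ such that $|g_i - g_q| \geq 2$ for some $q < i$, and name the bases so that $g_i \geq g_q + 2$.  By minimality every gap before $g_i$ is at most $g_q + 1$, so $i$ is a record (in particular, $i \leq n$).  Let $u, u'$ result from the exchange of Lemma \ref{record}.  This exchange fixes all heights of index less than $i$, so it fixes $w_1, \ldots, w_{i-1}$.  It lowers $h_i(m)$ by $1$ and raises $h_i(m')$ by $1$, so the identity $a^2 + b^2 - (a-1)^2 - (b+1)^2 = 2(a-b-1)$ gives
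\[
w_i(Y_mY_{m'}) - w_i(Y_uY_{u'}) = 2 \sum_{p=0}^{i-1} (g_i - g_p - 1).
\]
Every summand is nonnegative, and the one with $p = q$ is positive.  Thus $Y_mY_{m'} > Y_uY_{u'}$.
\end{proof}

\begin{lemma}\label{unique}
A thin monomial $Y_{m_1} \cdots Y_{m_t}$ is determined by its image $\mu = m_1 \cdots m_t$.
\end{lemma}

\begin{proof}
First, $t = \deg(\mu)/r$.  Since $g_0 = 0$, the gaps of a thin pair all lie in $\{0, 1\}$ or all lie in $\{0, -1\}$.  The height vectors of the $m_s$ therefore form a chain, and we may number them so that
\[
h_k(m_1) \leq h_k(m_2) \leq \cdots \leq h_k(m_t) \leq h_k(m_1) + 1 \quad \text{for all } k.
\]
These $t$ integers sum to $h_k(\mu)$, which forces $h_k(m_s) = \lfloor (h_k(\mu) + s - 1)/t \rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide any element of the toric ideal by the nonzero symmetric exchange binomials.  The remainder is again in the kernel of $\phi$, and by Proposition \ref{descent} all its monomials are thin.  By Lemma \ref{unique}, $\phi$ sends these to distinct monomials, so the remainder is zero.
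\end{proof}

\begin{example}
Let $n = r = 2$, with all paths allowed.  The paths of $x_0^2$ and $x_2^2$ are too far apart, with gaps $(0,2,2,0)$.  The exchange at the record $i = 1$ gives two copies of $x_0x_2$, and $(w_1, w_2)$ falls from $(4,4)$ to $(2,2)$.  The paths of $x_1^2$ and $x_0x_2$ cross, with gaps $(0,-1,1,0)$.  The exchange at the record $i = 2$ gives $x_1x_2$ and $x_0x_1$, and $(w_1, w_2)$ falls from $(1,9)$ to $(1,7)$.
\end{example}

\ssection{Lattice path matroids}

In Section \ref{polymatroids}, the description (\ref{bounds}) of the bases was used only to prove Lemma \ref{record}.  So \emph{the conclusion of Theorem \ref{main} holds for every matroid or discrete polymatroid of positive rank that satisfies Lemma \ref{record}}.

We first apply this to the \emph{lattice path matroid} $\mathcal{M}(\alpha, \omega)$.  Its bases are the sets $N(\sigma)$ with $\alpha \succeq \sigma \succeq \omega$, where $N(\sigma) \subseteq \{1, \ldots, n+r\}$ is the set of positions of the north steps of $\sigma$.

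\begin{theorem}[\cite{schweig}]\label{matroids}
The symmetric exchange binomials of $\mathcal{M}(\alpha, \omega)$ generate its toric ideal, and they form a Gr\"obner basis for it under a suitable monomial order.
\end{theorem}

\begin{proof}
Represent $N(\sigma)$ by the monomial $\prod_{a \in N(\sigma)} x_{a-1}$ in $x_0, \ldots, x_{n+r-1}$.  Its $k^{th}$ height counts the north steps among the first $k$ steps of $\sigma$.  Now $\sigma \succeq \tau$ says that each east step of $\sigma$ comes no earlier than the corresponding east step of $\tau$, or equivalently that each of these counts is at least as large for $\sigma$ as for $\tau$.  So the bases are the squarefree monomials whose heights lie between those of $N(\omega)$ and $N(\alpha)$.  The trade in the proof of Lemma \ref{record} preserves these bounds.  It also preserves squarefreeness, since it raises an exponent in one monomial only when that exponent is larger in the other.  Thus Lemma \ref{record} holds.
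\end{proof}

For the same reason one may impose any upper bounds on the exponents, which gives the pruned lattice path polymatroids of the journal version of \cite{schweig}.  More generally, Lu's right-sided strong symmetric exchange property \cite{lu} asks for the exchange of Lemma \ref{record} whenever $g_i > g_{i-1}$ and $g_i > 0$.  Hence the symmetric exchange binomials, which Lu showed to generate the toric ideal of such a polymatroid, also form a Gr\"obner basis.

\ssection{Positroids}

We close with an extension that is not needed for the results above.  A \emph{positroid} is the matroid on $\{0, \ldots, n\}$ of a real $r \times (n+1)$ matrix of rank $r$ with nonnegative maximal minors.  We use the following standard description (see \cite{postnikov, psw, lam}).  For each positroid there is a bipartite graph embedded in a disk, with vertices $0, \ldots, n$ in cyclic order on the boundary, all of degree one and of the same color, such that the bases are exactly the sets $\partial P$.  Here $P$ ranges over the matchings that cover every interior vertex, and $\partial P$ is the set of boundary vertices covered by $P$.

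Generation in the next theorem is known from \cite{lm}, as positroids are strongly base orderable.  We are not aware of an earlier proof of the Gr\"obner basis statement.  Superimposing two matchings, as we do below, is a classical device (see \cite{lam}).

\begin{theorem}\label{positroids}
The symmetric exchange binomials of a positroid of positive rank generate its toric ideal, and they form a Gr\"obner basis for it under the order of Section \ref{polymatroids}.
\end{theorem}

\begin{proof}
We verify Lemma \ref{record} for bases $A = \partial P$ and $A' = \partial P'$.  The symmetric difference $P \triangle P'$ is a vertex-disjoint union of cycles and paths, and the ends of the paths are exactly the elements of $A \triangle A'$.  Each path alternates between $P$ and $P'$, and has even length because its ends have the same color.  It therefore joins an element of $A \setminus A'$ to an element of $A' \setminus A$, and switching $P$ and $P'$ along it gives a symmetric exchange of these two elements.

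Now let $i$ be a record.  Then $i - 1 \in A \setminus A'$; let $j$ be the other end of its path.  If $j < i-1$, then by planarity the paths pair up the elements of $A \triangle A'$ in $\{j, \ldots, i-1\}$ among themselves.  So $A$ and $A'$ have equally many elements in this interval.  This says $g_i = g_j$, which is impossible at a record.  Hence $j \geq i$.
\end{proof}

\end{document}
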